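\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[An eighth moment theorem]{An eighth moment theorem for the semicircle law and asymptotic freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when patterned random matrices have semicircular and free limits. Under Property B, the semicircle law holds if and only if the eighth moment tends to $14$, and independent copies are then asymptotically free. Seven moments do not suffice. This follows from a necessary and sufficient condition for the asymptotic freeness of copies of general sums of small independent random matrices. We also treat freeness with amalgamation. For Gaussian matrices with arbitrary covariance we obtain a dimension-free rate and a condition for convergence of norms.
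\end{abstract}
\maketitle

\section{Introduction}

Let $(\mathcal A,\varphi)$ be a non-commutative probability space, that is, a unital complex algebra with a unital linear functional. Subalgebras of $\mathcal A$ are \textit{free} if $\varphi$ vanishes on every product of centered elements in which neighboring factors come from different subalgebras. Random $n\times n$ matrices form such a space under $\E\tr$, where $\tr=n^{-1}\Tr$. A family of them \textit{converges jointly} if the expected trace of each monomial converges. We call it \textit{asymptotically free} if every subsequential joint limit is free.

The basic example is due to Wigner and Voiculescu \cite{Voi}. Independent Wigner matrices converge jointly to free variables, each with the \textit{semicircle law}, whose even moments are the Catalan numbers $1,2,5,14,\dots$. The reason is combinatorial. A moment is a sum over pair partitions, and the crossing partitions contribute nothing in the limit.

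Crossing partitions may survive when entries are repeated according to a pattern. This happens for the Toeplitz, Hankel and circulant matrices \cite{BDJ,BS}. Basu, Bose, Ganguly and Hazra \cite{BBGH} studied the joint convergence of different patterns under \textit{Property B}, which bounds the number of repetitions within a row. They proved that Wigner matrices are asymptotically free of the classical patterns. They also described semicircularity and freeness through the contributions of all partitions. This is an infinite list of conditions, which has to be checked anew for each pattern.

The question of which patterns give the semicircle law was raised explicitly by Banerjee and Bose \cite{BB}. Sufficient conditions are given there and by Schenker and Schulz-Baldes \cite{SSB}, and further examples appear in \cite{BM}. For general Gaussian matrices, Tropp \cite{Tro} controlled crossings by an alignment parameter, defined as a supremum over three unitary matrices. Bandeira, Boedihardjo and van Handel \cite{BBvH} showed that a Gaussian matrix behaves freely when the covariance matrix of its entries has small norm. Brailovskaya and van Handel \cite{BvH} extended this to sums of independent matrices. Small covariance is not necessary, however. It fails for every pattern with $O(n)$ independent entries, whereas some models with so few entries have free or semicircular limits; see Adamczak \cite{Ada} and Banerjee and Talukdar \cite{BT}.

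We give conditions that are both necessary and sufficient. Theorem~\ref{thm:eight} says that a patterned matrix with Property B obeys the semicircle law exactly when its eighth moment tends to $14$. The same test, applied to the normalized sum of several patterned matrices, decides whether they converge to a free semicircular family. Theorem~\ref{thm:sharp} shows that the degree eight cannot be lowered.

The phenomenon does not depend on the presence of a pattern. Theorem~\ref{thm:free} characterizes the asymptotic freeness of independent copies of sums of small independent matrices. Three crossing partitions of eight points control all the others, and one is enough in the Gaussian case. Theorem~\ref{thm:amal} allows deterministic matrices and non-scalar variances. It also covers matrices, such as Toeplitz and Hankel, whose own copies are not free: freeness with amalgamation between different types is decided by alternating products of length four. Theorem~\ref{thm:gauss} gives quantitative statements for Gaussian matrices.

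The idea is easiest to see for a centered Gaussian matrix with $\E X^2=I$. The map $\Phi(M)=\E[XMX]$ is a contraction in the Hilbert--Schmidt norm. After adjacent pairs are removed, every crossing pairing has a pair that encloses a nonempty product $X_1\cdots X_r$ of distinct independent copies. Rotating the trace exchanges the enclosing and the enclosed letters:
\[
\E\|\Phi(X_1\cdots X_r)\|_2^2=\E\langle\Phi^r(X_1X_2),X_1X_2\rangle
\le\big(\E\|\Phi(X_1X_2)\|_2^2\big)^{1/2}.
\]
The last expectation is a single moment of degree eight. This use of Cauchy--Schwarz is modeled on the theorem of Chung, Graham and Wilson \cite{CGW} that four-cycles force quasi-randomness of a graph. The statement also resembles the fourth moment theorems of \cite{NP,KNPS}, in which the independence or freeness of the underlying variables is given in advance. Our results do not identify the limits that fail the test, such as the Toeplitz law.

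Section~\ref{sec:def} introduces the models and the weights of words. Section~\ref{sec:main} states the results and gives examples. The proofs are in Section~\ref{sec:proofs}.

\section{Basic definitions and notation}\label{sec:def}

We write $\|M\|$ for the operator norm and $\|M\|_2=(\tr M^*M)^{1/2}$. Limits are taken as $n\to\infty$, possibly along a subsequence, and the dependence on $n$ is usually suppressed. Constants $C$ do not depend on $n$. We consider independent random matrices $X^1,\dots,X^h$, with $h$ fixed, and call the superscript the \textit{color}. The \textit{copies} $X^j_1,X^j_2,\dots$ have the law of $X^j$, and all copies are independent.

\subsection{Patterned matrices, link functions and words}

A \textit{link function} is a symmetric map $L$ from $\{1,\dots,n\}^2$ to a set of labels. It may depend on $n$ in any way. The associated \textit{patterned matrix} is $X=n^{-1/2}(x_{L(u,v)})_{u,v\le n}$. Each color $j$ has its own link function $L_j$ and its own inputs. Our assumptions are those of \cite{BBGH}.
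\begin{itemize}
\item[(A1)] (Property B) No label occurs more than $\Delta$ times in a row, with $\Delta$ independent of $n$.
\item[(A2)] The inputs are real and independent, with mean $0$ and variance $1$. Their moments of each order are uniformly bounded.
\end{itemize}

A \textit{word} $w$ is a string of colored letters, up to renaming of letters. We identify it with the partition of its positions according to the letters. It is \textit{pair-matched} if each letter occurs twice, and \textit{Catalan} if in addition the partition is non-crossing. For a pair-matched word of length $2k$, let $\Pi^*(w)$ be the set of circuits $\gamma(0),\dots,\gamma(2k)=\gamma(0)$ in $\{1,\dots,n\}$ such that
\[
L_j(\gamma(l-1),\gamma(l))=L_j(\gamma(l'-1),\gamma(l'))
\]
whenever positions $l$ and $l'$ carry the same letter of color $j$. Put $p_n(w)=n^{-1-k}|\Pi^*(w)|$.

\subsection{Sums of independent matrices and weights of words}

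In the general model $X^j=\sum_sZ^j_s$ is a finite sum of independent Hermitian random matrices with mean zero. Let $\nu_j$ be the sum over $s$ of the laws of $Z^j_s$, and put
\[
\Gamma^j_k=\int z^k\,d\nu_j(z),\qquad
\sigma_k=\max_j\Big\|\int\|z\|^{k-2}z^2\,d\nu_j(z)\Big\|\qquad(k\ge2).
\]
In particular $\Gamma^j_2=\E (X^j)^2$. We assume:
\begin{itemize}
\item[(B1)] $\sup_n\sigma_k<\infty$ for each $k\ge2$.
\item[(B2)] $\max_{j,s}\|\E(Z^j_s)^2\|\to0$.
\end{itemize}
For uniformly bounded summands, (B1) only says that $\|\E(X^j)^2\|$ is bounded. Condition (B2) is the usual negligibility of individual summands.

If each letter of a word $w$ of length $k$ occurs at least twice, its \textit{weight} is
\[
t(w)=\int\tr(z_{w[1]}\cdots z_{w[k]}).
\]
Here and below, a letter of color $j$ is integrated with respect to $\nu_j$. The weight of a pair-matched word is the mixed moment obtained by assigning a different copy to each letter. The \textit{test words} are
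\begin{equation}\label{eq:test}
w_1=abcdbadc,\qquad w_2=aacdaadc,\qquad w_3=aaccaacc,
\end{equation}
where $a,b$ have a color $i$ and $c,d$ have a color $j$. All pairs $(i,j)$ are allowed, including $i=j$.

A patterned matrix has summands $Z_s=n^{-1/2}x_sJ_s$, where $J_s$ is the indicator matrix of the label $s$. The symmetric non-negative matrices $J_s$ and $n^{-1}\sum_sJ_s^2$ have row sums at most $\Delta$, hence norms at most $\Delta$. So (B1) and (B2) hold, and moreover
\begin{equation}\label{eq:small}
\sigma_k\to0\quad\text{for all }k\ge3.
\end{equation}
Expanding the trace gives $t(w)=p_n(w)$ for pair-matched $w$. Centered Hermitian Gaussian matrices with bounded $\|\E X^2\|$ also satisfy (B1), (B2) and \eqref{eq:small}. Indeed, write $X=\sum_sg_sA_s$ with independent standard Gaussians $g_s$, and split each $g_s$ into $n$ independent identically distributed parts.

\subsection{Freeness with amalgamation}

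Let $\cB$ be a unital $*$-algebra of norm-bounded sequences of deterministic matrices. Call it \textit{admissible} if it contains all sequences tending to zero in norm, as well as the expectation of every polynomial in the copies with coefficients in $\cB$. The algebra of all bounded sequences is admissible, by Lemmas~\ref{lem:bound} and~\ref{lem:moment}. Hence any given bounded sequences lie in a smallest admissible algebra.

Families of copies are \textit{asymptotically free over $\cB$} if
\begin{equation}\label{eq:amal}
\E\tr(P_1\cdots P_r)\to0
\end{equation}
whenever each $P_l$ is a polynomial in one family with coefficients in $\cB$, each matrix $\E P_l$ is zero, and neighboring factors use different families. This kind of freeness entered random matrix theory through Shlyakhtenko's work on band matrices \cite{Shl}.

Let $\lambda_j$ be the image of $\nu_j\otimes\nu_j$ under $(z,z')\mapsto zz'$ plus the image of $\nu_j$ under $z\mapsto z^2$. For a deterministic matrix $B$ define
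\[
\Theta(B)=\sum_{i,j}\iint\tr\big(U\,BVB^*\,U^*\,BV^*B^*\big)\,d\lambda_i(U)\,d\lambda_j(V).
\]
For every matrix $P$,
\begin{equation}\label{eq:positive}
\int\tr(UPU^*P^*)\,d\lambda_i(U)
=\Big\|\int yPy\,d\nu_i(y)\Big\|_2^2+\int\|yPy\|_2^2\,d\nu_i(y),
\end{equation}
the two terms coming from the two parts of $\lambda_i$. Thus $\Theta(B)\ge0$ and the test words have non-negative weights. Also, $\Theta(I)$ is the sum over $(i,j)$ of $t(w_1)+2t(w_2)+t(w_3)$.

\section{Main results}\label{sec:main}

We begin with patterned matrices. No convergence is assumed in advance.

\begin{theorem}\label{thm:eight}
Let $X^1,\dots,X^h$ be independent patterned matrices satisfying (A1) and (A2), and let $S=h^{-1/2}(X^1+\dots+X^h)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\E\tr S^8\to14$.
\item[(b)] $p_n(aabb)\to1$ for each single color, and $p_n(w_1)\to0$ for each pair of colors.
\item[(c)] The copies $\{X^j_l:j\le h,\ l\ge1\}$ converge jointly to free standard semicircular variables.
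\item[(d)] The expected spectral measure of $S$ converges weakly to the semicircle law.
\end{enumerate}
In that case the traces in (c) and the spectral measure in (d) also converge almost surely.
\end{theorem}

The Hankel limit has the same fourth moment as the semicircle law. The next result shows that the sixth moment is not a valid test either.

\begin{theorem}\label{thm:sharp}
There are link functions with $\Delta=1$, for an infinite sequence of dimensions, with the following property under (A2). All joint moments of degree at most seven of the copies converge to those of free standard semicircular variables, but $\liminf\E\tr X^8\ge14+3^{-5}$.
\end{theorem}

We now turn to general sums. Call a bounded sequence $B$ \textit{asymptotically scalar} if $\|B-(\tr B)I\|_2\to0$.

\begin{theorem}\label{thm:free}
Under (B1) and (B2) the following are equivalent.
\begin{enumerate}
\item[(a)] The copies $\{X^j_l:j\le h,\ l\ge1\}$ are asymptotically free.
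\item[(b)] Every $\Gamma^j_k$ is asymptotically scalar, and in each subsequential limit the joint moments of degree eight equal those of free variables with the same marginals.
\item[(c)] Every $\Gamma^j_k$ is asymptotically scalar, and the weights of the test words \eqref{eq:test} tend to zero.
\end{enumerate}
In that case, in any subsequential limit, the $k$-th free cumulant of $X^j$ is $\lim\tr\Gamma^j_k$ for $k\ge2$.
\end{theorem}

\begin{remark}\label{rem:gauss}
(i) Under \eqref{eq:small}, Lemma~\ref{lem:bound} shows that $t(w_2)$, $t(w_3)$ and $\|\Gamma_k^j\|$, $k\ge3$, tend to zero. For example, let $X$ be any centered Hermitian Gaussian matrix with $\E X^2=I$. Its copies are asymptotically free if and only if
\[
\E\tr(X_1X_2X_3X_4X_2X_1X_4X_3)\to0,
\]
and they are then semicircular in the limit.

(ii) In general $w_1$ alone is not enough. Take a symmetric matrix with zero diagonal whose upper entries are independent, equal to $1$ or $-1$ with probability $1/(2n)$ each, and zero otherwise. All $\Gamma_k$ are scalar and $t(w_1)\to0$, as for a Wigner matrix, but $t(w_3)\to1$.

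(iii) Matrix models for freely infinitely divisible laws were built in \cite{BG} using unitary invariance. Theorem~\ref{thm:free} requires no invariance.
\end{remark}

\begin{theorem}\label{thm:amal}
Assume (B1) and (B2), and let $\cB$ be admissible.
\begin{enumerate}
\item[(i)] The individual copies $X^j_l$ are asymptotically free over $\cB$ if and only if $\Theta(B)\to0$ for every $B\in\cB$.
\item[(ii)] The $h$ families $\{X^j_l:l\ge1\}$ are asymptotically free over $\cB$ if and only if \eqref{eq:amal} holds for all products with $r=4$ and colors $i,j,i,j$, where $i\ne j$. In particular, for these families pairwise freeness over $\cB$ implies joint freeness over $\cB$.
\end{enumerate}
\end{theorem}

For Gaussian matrices the test word has a spectral meaning. Write $X^j=\sum_{s\in I_j}g_sA_s$, with disjoint finite index sets $I_j$, Hermitian $A_s$ and independent standard Gaussians $g_s$. Let $K$ be the Hermitian block matrix
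\[
K=(K_{ss'}),\qquad K_{ss'}=A_{s'}A_s,\qquad s,s'\in I_1\cup\dots\cup I_h.
\]
When $h=1$, expanding and rotating the trace gives $n^{-1}\Tr K^4=t(w_1)$.

\begin{theorem}\label{thm:gauss}
(i) Let $X$ be a centered Hermitian Gaussian matrix with $\|\E X^2\|\le\Delta$. Put $\theta=t(w_1)$ and $\delta=\|\E X^2-I\|_2$. Let $F_X$ and $F_{\rm sc}$ be the distribution functions of its expected spectral measure and of the semicircle law. Then
\[
\sup_x|F_X(x)-F_{\rm sc}(x)|\le C_\Delta(\theta+\delta^4)^{1/40},
\]
where $C_\Delta$ depends only on $\Delta$. For a patterned matrix with (A1) and standard Gaussian inputs, the left side is at most $C_\Delta(\E\tr X^8-14)^{1/40}$.

(ii) Suppose $\|\E(X^j)^2-I\|\to0$ for each $j$, and $\|K\|\log n\to0$. Let $\xi=(\xi_1,\dots,\xi_h)$ be free standard semicircular variables in a $C^*$-algebra with a faithful trace $\varphi$. Then, for every polynomial $P$,
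\[
\tr P(X^1,\dots,X^h)\to\varphi(P(\xi)),\qquad\|P(X^1,\dots,X^h)\|\to\|P(\xi)\|
\]
in probability.
\end{theorem}

\begin{remark}
We have not tried to optimize the exponent in (i). Part (ii) is only a sufficient condition. In \cite{BBvH}, convergence of norms is proved when $v=o((\log n)^{-3/2})$, where $v^2=\|(\Tr A_sA_{s'})_{s,s'}\|$. One always has $\|K\|\le v^2$. To see this, take a unit vector $f=(f_s)$ and set $T(x,y,u)=\sum_sA_s(x,y)\overline{f_s(u)}$. Then $\langle Kf,f\rangle=\sum T(x,y,u)\overline{T(x,u,y)}$ and $\sum|T|^2\le v^2$. Replacing $X$ by $X\otimes I_m$ multiplies $v^2$ by $m$, but changes neither $\|K\|$ nor any weight.
\end{remark}

\subsection{Examples}

\noindent\textit{Few repetitions.} Suppose (A1) holds and each label occupies at most $m$ cells. A circuit in $\Pi^*(w_1)$ is specified by its first four vertices, the cell of the second $b$, and two further steps with known labels. Hence $p_n(w_1)\le\Delta^2m/n$. If $m=o(n)$, only the word $aabb$ remains to be checked.

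\smallskip
\noindent\textit{An explicit pattern with $O(n)$ inputs.} Let $p$ be an odd prime and $n=p-1$. On $\mathbb F_p\setminus\{0\}$ put
\[
L(x,y)=xy(x+y).
\]
Then $\Delta=2$, and we claim that the semicircle law holds. A random construction with $n$ inputs was given in \cite{BT}, in answer to a question of Bose.

Distinct rows $x,z$ agree only in the column $-x-z$, so $p_n(aabb)=1+O(1/n)$. Let $r(x,z;x',z')$ count the pairs $(y,y')$ with $L(x,y)=L(x',y')$ and $L(y,z)=L(y',z')$. Fixing the even vertices of a circuit and applying Cauchy--Schwarz gives $|\Pi^*(w_1)|\le\sum r^2$. Consider the map $y\mapsto y(x^2,z^2)+y^2(x,z)$. If $x\ne z$, it parametrizes a parabola injectively. If $x=z$, it is at most two-to-one into a line. Two of these parabolas coincide only if $(x',z')=k(x,z)$ with $k^3=1$. By B\'ezout's theorem, $r\le4$ apart from $O(p^2)$ quadruples, for which $r\le2p$. So $p_n(w_1)=O(1/p)$, and Theorem~\ref{thm:eight} applies.

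\smallskip
\noindent\textit{Spin systems.} Let $X=m^{-1/2}\sum_{s\le m}g_sU_s$, where the $U_s$ are Hermitian unitaries with $U_sU_{s'}=\varepsilon_{ss'}U_{s'}U_s$ and $\varepsilon_{ss'}=\pm1$. Then $t(w_1)=m^{-4}\Tr\varepsilon^4$. So the copies are asymptotically free exactly when the commutation graph is quasi-random of density $1/2$ in the sense of \cite{CGW}.

\section{Proofs}\label{sec:proofs}

\subsection{Moment formula and crossing partitions}

Assume (B1) and (B2). Consider a product
\begin{equation}\label{eq:product}
B_0z_{w[1]}B_1\cdots z_{w[k]}B_k
\end{equation}
with bounded deterministic coefficients. A \textit{kernel} is obtained from it by integrating some of the letters, each of which must occur at least twice. The other letters are \textit{open}. A kernel with no open letters is \textit{closed}.

Fix the coefficients and the colors of the positions. For a partition $\pi$ of the positions into blocks of one color each, let $T(\pi)$ be the corresponding closed kernel, and let $t(\pi)=\tr T(\pi)$. If $\pi$ has a singleton, set $T(\pi)=0$. We write $\pi'\le\pi$ if $\pi'$ refines $\pi$.

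The first lemma is a standard type of estimate; compare Buchholz \cite{Buc} for pairings and \cite{BvH} for larger blocks.

\begin{lemma}\label{lem:bound}
If $\pi$ has no singleton, then $\|T(\pi)\|\le\prod_l\|B_l\|\prod_{V\in\pi}\sigma_{|V|}$.
\end{lemma}

\begin{proof}
For a letter $z$ occurring $m$ times, replace its two extreme occurrences by $\|z\|^{(m-2)/2}z$ and the others by $z/\|z\|$, with $0/0=0$. The product is unchanged. Read it from right to left as a composition of operators between $L^2$ spaces of $\mathbb C^n$-valued functions. The variables at each stage are the letters that have been started but not finished.

The rightmost occurrence of $z$ adds a variable, by $f\mapsto\|z\|^{(m-2)/2}zf$. This map has norm at most $\sigma_m^{1/2}$. The leftmost occurrence, together with the integration in $z$, is the adjoint of such a map. The other occurrences are contractions.
\end{proof}

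We record two consequences. First, for any kernel $F$, integrating $FF^*$ or $F^*F$ over the open letters gives a closed kernel. Define $\Phi_F(M)=\int FMF^*$. Since $|\tr(N^*FMF^*)|\le\|N^*F\|_2\|MF^*\|_2$, Cauchy--Schwarz gives
\begin{equation}\label{eq:kernel}
\int\|F\|_2^2\le C,\qquad\|\Phi_F(M)\|_2\le C\|M\|_2.
\end{equation}
Second, rotating the trace writes $t(\pi)$ as $\tr(B_lT')$ with $T'$ a closed kernel. The same applies to $\tr(T(\pi)T(\pi)^*)$, with $T(\pi)^*$ treated as a bounded coefficient. Hence, for each $l$,
\begin{equation}\label{eq:cont}
|t(\pi)|\le C\|B_l\|_2,\qquad\|T(\pi)\|_2^2\le C\|B_l\|_2.
\end{equation}

\begin{lemma}\label{lem:moment}
Let $q_\pi$ be the monomial obtained from \eqref{eq:product} by substituting a different copy, of the right color, for each block of $\pi$. Then, in operator norm,
\[
\E q_\pi=\sum_{\pi'\le\pi}T(\pi')+o(1).
\]
\end{lemma}

\begin{proof}
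Expand each copy into its summands. Group the terms by the partition $\pi'\le\pi$ that records which positions carry the same summand. If $\pi'$ has a singleton, the expectation vanishes. Otherwise we get a sum over indices $(s_V)_{V\in\pi'}$, with the letter of $V$ distributed as the summand with index $s_V$. The indices of different blocks belonging to the same copy must be distinct. Without this restriction the sum is $T(\pi')$.

By inclusion--exclusion, the difference is a fixed linear combination of sums of the following kind. The blocks are grouped into classes, $s_V$ is constant on each class and otherwise unrestricted, and some class has at least two blocks.

Apply the proof of Lemma~\ref{lem:bound} to such a sum. Keep the common index $s$ of a class as a variable, with counting measure, from the rightmost to the leftmost position of the class. At these two positions a pair $(s,z)$ is added or removed, with the same bounds as before. Any other start or finish of a block, of size $m$, adds or removes a letter with the law of $Z_s$ while $s$ is present. The square of its norm is at most
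\[
\max_s\big\|\E\|Z_s\|^{m-2}Z_s^2\big\|\le\big(\sigma_{2m-2}\max_s\|\E Z_s^2\|\big)^{1/2}\to0.
\]
There is at least one such factor, and all other factors are bounded.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:arc}
Let $F,Q_1,\dots,Q_r,G,R$ be kernels, with $r\ge1$, such that every open letter occurs in at least two of them. Suppose that no $Q_l$ shares an open letter with $F$, with $G$, or with another $Q_{l'}$. Divide the open letters of $G$ into three lists: $u$, those shared with $F$ but not with $R$; $v$, those shared with both; and $\beta$, the rest. Put
\[
M(u,u',v)=\int G(u,v,\beta)G(u',v,\beta)^*\,d\beta.
\]
Then
\[
\Big|\int\tr(FQ_1\cdots Q_rGR)\Big|^4\le C\int\|\Phi_{Q_r}(M(u,u',v))\|_2^2\,du\,du'\,dv.
\]
\end{lemma}

\begin{proof}
Write $F=F(u,v,\alpha)$, and let $W=\int FQ_1\cdots Q_rG\,du$. The kernels $W$ and $R$ have the same open letters. By Cauchy--Schwarz and \eqref{eq:kernel},
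\[
\Big|\int\tr(WR)\Big|^2\le C\int\|W\|_2^2.
\]
Expand $\tr(WW^*)$, using a second list $u'$ in $W^*$. The open letters of $Q_l$ now occur only in $Q_l$ and $Q_l^*$. We can therefore integrate $\beta$, then the letters of $Q_r$, then those of $Q_{r-1}$, and so on. With $N=\int F(u',v,\alpha)^*F(u,v,\alpha)\,d\alpha$, this gives
\[
\int\|W\|_2^2=\int\tr\big(N\cdot\Phi_{Q_1}\circ\dots\circ\Phi_{Q_r}(M)\big)\,du\,du'\,dv.
\]
Since $N$ is a kernel, Cauchy--Schwarz and \eqref{eq:kernel} bound the right side by $C(\int\|\Phi_{Q_r}(M)\|_2^2)^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:cross}
Let $\cB$ be a unital $*$-algebra of bounded sequences such that
\begin{equation}\label{eq:closed}
\int zB_1z\cdots B_{m-1}z\,d\nu_j(z)\in\cB\qquad(m\ge2,\ B_l\in\cB,\ j\le h).
\end{equation}
If $\Theta(B)\to0$ for all $B\in\cB$, then $t(\pi)\to0$ for every crossing partition $\pi$ and all coefficients in $\cB$.
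\end{proposition}

\begin{proof}
We may assume that $\pi$ has no singleton. If a block is an interval, integrate its letter and absorb the result into a coefficient, using \eqref{eq:closed}. The remaining partition is still crossing. So we may assume that no block is an interval.

Cut the word into maximal runs of one letter. Each letter has at least two runs. Choose two runs of the same letter $z$ with as few runs between them as possible. There are $r\ge1$ runs in between. By minimality their letters are distinct and differ from $z$.

Let $F$ be the last $z$ of the first chosen run, with the coefficient following it. Let $Q_l$ be the $l$-th intermediate run, with the coefficient following it. Let $G$ be the first $z$ of the second chosen run. Let $R$ be the rest of the product in cyclic order, with the letters that occur only there integrated. Lemma~\ref{lem:arc} applies. We have $M=z^2$ if $z$ occurs in $R$, and $M=zz'$ otherwise.

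Write $Q_r=Y(y)B$, where $Y(y)$ is a run of a letter $y$ of color $i$, and put $P=BMB^*$. If the run has length one, then $\Phi_{Q_r}(M)=\int yPy\,d\nu_i$. Otherwise $Y(y)=yH(y)y$, with $\|H(y)\|\le C\|y\|^e$ for some integer $e\ge0$. In this case, for any matrix $J$,
\begin{align*}
|\tr(J\,\Phi_{Q_r}(M))|&\le\int\|H(y)\|^2\,\|yJy\|_2\,\|yPy\|_2\,d\nu_i\\
&\le C\sigma_{4e+4}^{1/2}\,\|J\|_2\Big(\int\|yPy\|_2^2\,d\nu_i\Big)^{1/2}.
\end{align*}
In both cases $\|\Phi_{Q_r}(M)\|_2^2$ is at most a constant times \eqref{eq:positive}. Integrating over the letters of $M$ gives $|t(\pi)|^4\le C\,\Theta(B)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}

We use Speicher's criterion \cite[Lecture 11]{NS}. Variables are free if and only if each joint moment is the sum, over the non-crossing partitions whose blocks each involve a single variable, of the products of the marginal free cumulants.

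\smallskip
\noindent(c) $\Rightarrow$ (a). Let $\cB$ be the $*$-algebra of asymptotically scalar sequences. By \eqref{eq:cont}, replacing a coefficient $B\in\cB$ by $(\tr B)I$ changes a closed kernel by $o(1)$ in $\|\cdot\|_2$. Since $\Gamma^j_m\in\cB$, condition \eqref{eq:closed} holds. For the same reason,
\[
\Theta(B)=|\tr B|^4\,\Theta(I)+o(1)\to0\qquad(B\in\cB).
\]
By Proposition~\ref{prop:cross}, all crossing weights tend to zero.

If $\pi$ is non-crossing and has no singleton, remove its interval blocks one at a time. This gives $t(\pi)=\prod_{V\in\pi}\tr\Gamma^{j(V)}_{|V|}+o(1)$, where $j(V)$ is the color of $V$. Lemma~\ref{lem:moment} and Speicher's criterion now give (a) and the stated cumulants.

\smallskip
\noindent(a) $\Rightarrow$ (b) and (b) $\Rightarrow$ (c). Take all coefficients equal to $I$. By Lemma~\ref{lem:bound} it suffices to work along a subsequence on which all weights converge. Suppose that the limiting moments of some degree $k$ are those of free variables with the same marginals. For a non-crossing $\pi$, let $\kappa_\pi$ be the product over its blocks of the marginal free cumulants. For a crossing $\pi$, let $\kappa_\pi=0$. By Lemma~\ref{lem:moment},
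\[
\sum_{\pi'\le\pi}\lim t(\pi')=\sum_{\pi'\le\pi}\kappa_{\pi'}
\]
for every colored partition $\pi$ of $k$ points. Induction in the refinement order gives $\lim t(\pi)=\kappa_\pi$.

Taking $k=8$ proves (b) $\Rightarrow$ (c). Under (a), all degrees are available. The words $a^m$ and $a^mb^m$ of color $j$ then give $\lim\tr\big((\Gamma^j_m)^2\big)=(\lim\tr\Gamma^j_m)^2$. So $\Gamma^j_m$ is asymptotically scalar, and (b) follows. \qed

\subsection{Proof of Theorem~\ref{thm:eight}}

By Lemmas~\ref{lem:bound} and~\ref{lem:moment} and by \eqref{eq:small}, all joint moments are bounded, and
\begin{equation}\label{eq:m8}
\E\tr S^8=h^{-4}\sum_wp_n(w)+o(1).
\end{equation}
The sum is over the colored pair-matched words of length eight. All its terms are non-negative, and $14h^4$ of the words are Catalan. A Catalan word of length $2k$ describes the walk around a plane tree with $k+1$ vertices. Any assignment of values in $\{1,\dots,n\}$ to these vertices gives a circuit in $\Pi^*(w)$. So $p_n(w)\ge1$, as in \cite[Theorem 3.3]{BBGH}.

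Thus (a) forces each crossing term of \eqref{eq:m8} to tend to $0$ and each Catalan term to tend to $1$. Fix a color and write $\Gamma=\Gamma_2^j$. Since $\tr\Gamma=1$,
\[
1\le p_n(aabb)=\tr\Gamma^2\le(\tr\Gamma^4)^{1/2}=p_n(aabbccdd)^{1/2}\to1.
\]
This proves (b).

Under (b), $\|\Gamma-I\|_2^2=p_n(aabb)-1\to0$. Theorem~\ref{thm:free} and Remark~\ref{rem:gauss}(i) then give (c). The method of moments gives (c) $\Rightarrow$ (d). Since $\E\tr S^{10}$ is bounded, (d) implies (a) by uniform integrability.

Finally, \cite[Theorem 3.1]{BBGH} states that, under (A1) and (A2), if $p_n(w)$ converges for every colored pair-matched word, then the trace of each monomial in the copies converges almost surely to the limit of its expectation. Under (c) this hypothesis holds, because each $p_n(w)$ is a joint moment. The almost sure statements follow. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

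Let $\mathsf G$ be the symmetric group on $m$ points, with $m\to\infty$. Index the rows by $\mathsf G\times\{1,2,3\}$, so that $n=3|\mathsf G|$. Define
\[
L((x,1),(y,2))=(\mathrm I,\,xy^{-1}),\qquad L((y,2),(z,3))=(\mathrm{II},\,y^{-1}z),
\]
and extend symmetrically. Give every remaining unordered pair of indices, including the diagonal ones, a \textit{private} label that is used nowhere else. Then $\Delta=1$, and so $\E X^2=I$. Deleting two cyclically adjacent equal letters from a pair-matched word therefore preserves its weight. In particular Catalan words have weight one. Up to such deletions and rotations, the crossing pair-matched words of length at most six are
\[
abab,\qquad abcabc,\qquad abacbc.
\]
We show that their weights tend to zero. Let $2k$ be the length of the word.

First count the circuits in which some letter has a private label. Rotate the word so that it starts with this letter and the letter's two occurrences enclose a nonempty string of distinct letters. This is possible for every letter of the three words. Choose the vertices in order. There are at most $n$ choices for the starting point and for each new letter, and at most one for each repeated letter. However, the last enclosed letter must end at an endpoint of the private edge, which leaves two choices in place of $n$. So there are $O(n^k)$ such circuits.

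In the remaining circuits every second vertex lies in layer $1$ or $3$. The two edges at such a vertex have the same type, I or II. For each of the three words, and either parity, this forces all letters to have the same type. Regard the letters as elements of $\mathsf G$. After inverting all of them if necessary, the circuit closes exactly when their product with alternating exponents $+1,-1$ is the identity. With $u=ab^{-1}$ and $v=cb^{-1}$, the three conditions are
\[
u^2=1,\qquad uv=vu,\qquad u^2=v^2.
\]
For independent uniform $u,v$, the second has probability equal to the number of conjugacy classes divided by $|\mathsf G|$. This is at most $2^m/m!$. With $y=uv^{-1}$, the third reads $vyv^{-1}=y^{-1}$. For given $y$, its solution set is empty or a coset of the centralizer of $y$, so the same bound applies. Finally, $\mathrm P(u^2=1)^2\le\mathrm P(u^2=v^2)$. Thus the three weights tend to zero, which proves the claim about degrees at most seven.

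For $w_1$, start at any vertex of layer $2$. Take any labels $a,b$ of type I and $c,d$ of type II. Steps of type I multiply on the left and steps of type II multiply on the right. These operations commute, so the walk $abcdbadc$ closes. Hence $p_n(w_1)\ge|\mathsf G|^5/n^5=3^{-5}$, and \eqref{eq:m8} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:amal}}

By Lemma~\ref{lem:moment} and induction in the refinement order, every closed kernel with coefficients in $\cB$ belongs to $\cB$. In particular \eqref{eq:closed} holds.

It suffices to check \eqref{eq:amal} for $P_l=q_l-\E q_l$, with monomials $q_l$. Write $q_1\cdots q_r=q_\pi$. Call a partition of the positions \textit{linked} if each $q_l$ is joined by some block to another $q_{l'}$. Replacing $q_l$ by $\E q_l$ amounts to using new copies in $q_l$. In Lemma~\ref{lem:moment} this keeps exactly those partitions that join $q_l$ to no other factor. By inclusion--exclusion,
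\begin{equation}\label{eq:linked}
\E\tr(P_1\cdots P_r)=\sum_{\pi'\le\pi,\ \pi'\text{ linked}}t(\pi')+o(1).
\end{equation}

Neighboring factors use different copies, so they are never joined. Given a linked $\pi'\le\pi$, choose joined factors $q_l,q_{l'}$ with $l'-l>0$ minimal. Then $l'-l\ge2$. Each factor between them is joined to some factor, and only to factors outside $q_l,\dots,q_{l'}$. In particular $\pi'$ is crossing.

\smallskip
\noindent(i) If $\Theta(B)\to0$ for all $B\in\cB$, then \eqref{eq:linked} tends to zero by Proposition~\ref{prop:cross}.

Conversely, assume freeness over $\cB$. We show that $t(\pi)\to0$ for every crossing $\pi$ and all coefficients in $\cB$. This suffices, since $\Theta(B)$ is a sum of such terms. Use induction on the length and, for a fixed length, on the refinement order. A partition with a singleton has $t(\pi)=0$. An interval block can be integrated, which shortens the word. In the remaining case let $q_1,\dots,q_r$ be the runs of $q_\pi$, including the coefficients. Then $\pi$ is linked, and the left side of \eqref{eq:linked} tends to zero. The terms with $\pi'\ne\pi$ are crossing and tend to zero by induction. Hence $t(\pi)\to0$.

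\smallskip
\noindent(ii) Necessity is clear. Assume \eqref{eq:amal} for $r=4$ and colors $i,j,i,j$. Let $\pi$ be a linked partition for four factors with these colors. Assign a different copy to each block. Then \eqref{eq:linked} and induction in the refinement order show that
\begin{equation}\label{eq:four}
t(\pi)\to0\quad\text{for every such }\pi.
\end{equation}

Now take a linked $\pi'$ for an alternating product of any length. Integrate the letters that occur in only one factor. Each factor becomes a kernel of one color with at least one open letter. With $l,l'$ as above, apply Lemma~\ref{lem:arc}, taking the $l$-th kernel as $F$ and the $l'$-th as $G$. The kernels between them are the $Q$'s. The others, in cyclic order and with the letters occurring only there integrated, form $R$.

Let $Q(\omega)$ be the kernel just before $G$, and put $H=Q(\omega)^*Q(\omega')$. We obtain
\[
|t(\pi')|^4\le C\int\|\Phi_Q(M)\|_2^2=C\int\tr(MHM^*H^*).
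\]
The kernel $M$ has the color of $G$, and $H$ has the color of $Q$. These colors differ. Both kernels have open letters, which join $M$ to $M^*$ and $H$ to $H^*$. So the last integral tends to zero by \eqref{eq:four}, and \eqref{eq:linked} gives \eqref{eq:amal}. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

Let $\cH$ be the Hilbert space of matrix-valued functions of $(g_s)$, with inner product $\langle f,f'\rangle=\E\tr(f'^*f)$ and norm $|f|$. Put $D_jf=\sum_{s\in I_j}A_s\partial_sf$. Gaussian integration by parts gives $\partial_s^*=g_s-\partial_s$. Hence left multiplication by $X^j$ equals $D_j+D_j^*$. The relation $\partial_{s'}\partial_s^*=\delta_{ss'}+\partial_s^*\partial_{s'}$ gives
\begin{equation}\label{eq:iso}
\langle D_i^*f,D_j^*f'\rangle=\delta_{ij}\langle\Gamma_2^jf,f'\rangle+\sum_{s\in I_i,\ s'\in I_j}\langle K_{ss'}\partial_{s'}f,\partial_sf'\rangle.
\end{equation}
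This is the usual covariance formula for the Gaussian divergence. We apply it to polynomials and to bounded smooth functions with bounded derivatives.

\smallskip
\noindent(i) Let $\rho=\theta^{1/4}+\delta$. We may assume $\rho\le1$. Write $\langle D^*f,D^*f'\rangle=\langle f,f'\rangle+e(f,f')$. Let $\nabla f$ be the block column $(\partial_sf)_s$, and let $\|\cdot\|_\infty$ denote the supremum of the operator norm. The matrix $\nabla f(\nabla f')^*$ has rank at most $n$, and $n^{-1}\Tr K^4=\theta$. So H\"older's inequality gives
\begin{equation}\label{eq:error}
|e(f,f')|\le\delta\|f\|_\infty\|f'\|_\infty+\theta^{1/4}\|\nabla f\|_\infty\|\nabla f'\|_\infty.
\end{equation}

Take $\zeta\in\mathbb C$ with $\eta=\operatorname{Im}\zeta\in(0,1]$. Let $m=\int(\zeta-x)^{-1}dF_{\rm sc}(x)$, so that $m+1/m=\zeta$ and $|m|<1$. Put
\[
\psi=(\zeta-X)^{-1},\qquad\chi=D\psi-m\psi.
\]
We have $\partial_s\psi=\psi A_s\psi$. Thus $\chi=(\Phi(\psi)-m)\psi$, where $\Phi(M)=\sum_sA_sMA_s$. Applying $\Phi$ to each block of a column multiplies its norm by at most $\Delta$. Therefore
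\[
\|\psi\|_\infty\le\eta^{-1},\qquad\|\nabla\psi\|_\infty+\|\chi\|_\infty\le C\eta^{-2},\qquad\|\nabla\chi\|_\infty\le C\eta^{-3},
\]
with $C$ depending only on $\Delta$. From $X\psi=\zeta\psi-I$ we get
\begin{equation}\label{eq:resolvent}
D^*\psi=m^{-1}\psi-I-\chi.
\end{equation}
Applying $D$ to the right side gives $\psi+m^{-1}\chi-D\chi$. So taking the inner product of \eqref{eq:resolvent} with $D^*\chi$ yields
\[
m^{-1}|\chi|^2=\langle\chi,D^*\chi\rangle+e(\psi,\chi).
\]
Moreover $|\langle\chi,D^*\chi\rangle|\le\frac12(|\chi|^2+|D^*\chi|^2)=|\chi|^2+\frac12e(\chi,\chi)$. By \eqref{eq:error},
\[
(|m|^{-1}-1)\,|\chi|^2\le C\rho\,\eta^{-6}.
\]
Since $\eta\le|m|^{-1}-|m|\le2(|m|^{-1}-1)$, it follows that $|\chi|^2\le C\rho\,\eta^{-7}$. Finally $\langle D^*\psi,I\rangle=0$, so \eqref{eq:resolvent} gives
\begin{equation}\label{eq:stieltjes}
|\E\tr\psi-m|=|m\langle\chi,I\rangle|\le C\rho^{1/2}\eta^{-7/2}.
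\end{equation}

Convolve both laws with the Cauchy law $P_\eta$ of scale $\eta$. By \eqref{eq:stieltjes}, the resulting densities differ by at most $C\rho^{1/2}\eta^{-7/2}$. By Chebyshev's inequality and the tail of $P_\eta$, both convolutions give mass at most $C\eta$ to $\{|x|>\eta^{-1/2}\}$. Now $F_X$ is monotone, $F_{\rm sc}$ is Lipschitz, and $P_\eta([-3\eta,3\eta])\ge3/4$. The standard smoothing inequality therefore gives
\[
\sup|F_X-F_{\rm sc}|\le2\sup|(F_X-F_{\rm sc})*P_\eta|+C\eta\le C(\rho^{1/2}\eta^{-4}+\eta).
\]
The choice $\eta=\rho^{1/10}$ proves the first bound.

For a patterned matrix with Gaussian inputs, \eqref{eq:m8} has no error term, by Wick's formula. Hence
\[
\E\tr X^8-14\ge\theta+\tr\big((\E X^2)^4\big)-1\ge\theta+\delta^2.
\]
This gives the second bound when the left side is at most one. Otherwise the bound is trivial.

\smallskip
\noindent(ii) We perturb the operators $D_j^*$ into isometries. The idea comes from the stability of the Cuntz--Toeplitz relations; compare \cite{JSW}.

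Let $\cH_k\subset\cH$ be the $k$-th Wiener chaos. Then $D_j^*$ maps $\cH_k$ into $\cH_{k+1}$, and $\sum_s|\partial_sf|^2=k|f|^2$ on $\cH_k$. For $k<N$, \eqref{eq:iso} shows that the row operator $\ell=(D_1^*,\dots,D_h^*):\cH_k^h\to\cH_{k+1}$ satisfies
\[
\|\ell^*\ell-1\|\le\varepsilon_N:=\max_j\|\Gamma_2^j-I\|+hN\|K\|.
\]
If $\varepsilon_N<1$, then $(V_1,\dots,V_h)=\ell(\ell^*\ell)^{-1/2}$ is an isometry within distance $\varepsilon_N$ of $\ell$. Define $V_j$ in this way on each level $k<N$, and as zero on $\cH_N$.

Let $\mathcal W_0=\cH_0$, and for $k\ge1$ let $\mathcal W_k$ be the orthogonal complement in $\cH_k$ of the ranges of the $V_j$. The spaces $V_{j_1}\cdots V_{j_r}\mathcal W_k$, with $k+r\le N$, are orthogonal and span $\cH_0\oplus\dots\oplus\cH_N$. Thus the $V_j$ form a direct sum of truncations of the creation operators on the full Fock space over $\mathbb C^h$. On the full Fock space, creation plus annihilation realizes $\xi$, and the vacuum state realizes $\varphi$ \cite[Lecture 7]{NS}.

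Let $Q$ be a polynomial of degree $d$, and let $f$ lie in the levels up to $N-d$. The truncation does not affect $Q(V+V^*)f$, and
\[
|Q(X)f-Q(V+V^*)f|\le C_Q\varepsilon_N|f|.
\]
Taking $f=I$ and $N=d$ shows that $\E\tr Q(X)\to\varphi(Q(\xi))$. In general we get $|Q(X)f|\le(\|Q(\xi)\|+C_Q\varepsilon_N)|f|$. Take $Q=P^*P$ and $N=pd$, and apply this inequality $p$ times, starting from $I$. This gives
\[
\E\|Q(X)\|^{2p}\le n\,\E\tr Q(X)^{2p}\le n\,(\|Q(\xi)\|+C_Q\varepsilon_{pd})^{2p}.
\]
Choose $p$ with $p/\log n\to\infty$ and $p\|K\|\to0$. By Markov's inequality, $\|P(X)\|\le\|P(\xi)\|+o(1)$ in probability.

It remains to prove concentration of traces. Adjoin two further copies $Y,Y'$ of $X^1$. This multiplies $\|K\|$ by at most three, so the enlarged family also converges jointly to free semicircular variables. Let $f=P(X)-\varphi(P(\xi))I$ and $\Phi(M)=\E[YMY]$. Then
\[
\E|\tr(\Gamma_2^1f)|^2=\E|\tr\Phi(f)|^2\le\E\|\Phi(f)\|_2^2=\E\tr(YfYY'f^*Y')\to0,
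\]
because the last product is alternating and centered in the limit. Since $\|\Gamma_2^1-I\|\to0$ and $\E\|f\|_2^2$ is bounded, $\tr f\to0$ in probability. Applying this to the powers of $P^*P$, and using the faithfulness of $\varphi$, gives the matching lower bound for $\|P(X)\|$. \qed

\begin{thebibliography}{99}
\bibitem{Ada} R. Adamczak, Random non-Abelian $G$-circulant matrices. Spectrum of random convolution operators on large finite groups, arXiv:1712.04772.
\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Matrix concentration inequalities and free probability, \textit{Invent. Math.} 234 (2023).
\bibitem{BT} D. Banerjee and H. Talukdar, Semicircular law with a few independent entries in a random matrix, arXiv:2608.17648.
\bibitem{BB} S. Banerjee and A. Bose, Noncrossing partitions, Catalan words, and the semicircle law, \textit{J. Theoret. Probab.} 26 (2013).
\bibitem{BBGH} R. Basu, A. Bose, S. Ganguly and R. S. Hazra, Joint convergence of several copies of different patterned random matrices, \textit{Electron. J. Probab.} 17 (2012); arXiv:1108.4099.
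\bibitem{BG} F. Benaych-Georges, Classical and free infinitely divisible distributions and random matrices, \textit{Ann. Probab.} 33 (2005).
\bibitem{BM} A. Bose and S. S. Mukherjee, Bulk behavior of Schur--Hadamard products of symmetric random matrices, \textit{Random Matrices Theory Appl.} 3 (2014).
\bibitem{BS} A. Bose and A. Sen, Another look at the moment method for large dimensional random matrices, \textit{Electron. J. Probab.} 13 (2008).
\bibitem{BvH} T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, \textit{Geom. Funct. Anal.} 34 (2024).
\bibitem{BDJ} W. Bryc, A. Dembo and T. Jiang, Spectral measure of large random Hankel, Markov and Toeplitz matrices, \textit{Ann. Probab.} 34 (2006).
\bibitem{Buc} A. Buchholz, Operator Khintchine inequality in non-commutative probability, \textit{Math. Ann.} 319 (2001).
\bibitem{CGW} F. R. K. Chung, R. L. Graham and R. M. Wilson, Quasi-random graphs, \textit{Combinatorica} 9 (1989).
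\bibitem{JSW} P. E. T. J{\o}rgensen, L. M. Schmitt and R. F. Werner, $q$-canonical commutation relations and stability of the Cuntz algebra, \textit{Pacific J. Math.} 165 (1994).
\bibitem{KNPS} T. Kemp, I. Nourdin, G. Peccati and R. Speicher, Wigner chaos and the fourth moment, \textit{Ann. Probab.} 40 (2012).
\bibitem{NS} A. Nica and R. Speicher, \textit{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.
\bibitem{NP} D. Nualart and G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, \textit{Ann. Probab.} 33 (2005).
\bibitem{SSB} J. H. Schenker and H. Schulz-Baldes, Semicircle law and freeness for random matrices with symmetries or correlations, \textit{Math. Res. Lett.} 12 (2005).
\bibitem{Shl} D. Shlyakhtenko, Random Gaussian band matrices and freeness with amalgamation, \textit{Int. Math. Res. Not.} (1996), no. 20.
\bibitem{Tro} J. A. Tropp, Second-order matrix concentration inequalities, \textit{Appl. Comput. Harmon. Anal.} 44 (2018); arXiv:1504.05919.
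\bibitem{Voi} D. Voiculescu, Limit laws for random matrices and free products, \textit{Invent. Math.} 104 (1991).
\end{thebibliography}

\end{document}
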